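\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\HH{\mathcal{H}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}
\title{On the Gibbs--Thomson law for the one-phase Hele-Shaw problem and the Wasserstein flow of the perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the two-phase Mullins--Sekerka problem, the Gibbs--Thomson law is stable under the natural energy and dissipation bounds, by a theorem of Sch\"atzle. We show that the corresponding statement for the one-phase Hele-Shaw problem is false in dimension three. For every $k\ge1$, we construct smooth sets with bounded perimeter and bounded dissipation which converge to a smooth set, and whose pressures converge to a function equal to $2k+1$ times the mean curvature on a whole boundary component. We deduce that the dissipation is not lower semicontinuous at smooth sets, even along sequences of bounded perimeter. The same wrong limit is attained by exact minimizers of single steps of the JKO scheme for the perimeter.
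\end{abstract}

\medskip
\textbf{MS Classification:} 35R37, 49Q20, 53A10, 76D27.

\section{Introduction}\label{sec-intro}

The Hele-Shaw flow with surface tension describes a fluid which obeys Darcy's law and is driven by capillarity. As observed by Otto \cite{Otto}, it is the Wasserstein gradient flow of the perimeter among characteristic functions. It also arises as the sharp interface limit of degenerate Cahn--Hilliard equations, see Kroemer and Laux \cite{KL}, and of congested chemotaxis models, see Kim, Mellet and Wu \cite{KMW}. In all these approximations, the main difficulty is to pass to the limit in the relation between pressure and curvature.

\smallskip

By a \emph{smooth set} we mean a bounded open set $E\subset\R^3$ with $C^\infty$ boundary. We denote by $\nu$ its outer normal and by $H_E$ the sum of the principal curvatures of $\partial E$, positive for a ball. The pressure $p_E$ is the solution of
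\begin{equation}\label{pressure}
\Delta p_E=0 \mbox{ in } E,\qquad p_E=H_E \mbox{ on } \partial E,
\end{equation}
and the boundary condition in \eqref{pressure} is the \emph{Gibbs--Thomson law}. In the one-phase Hele-Shaw flow, $\partial E$ moves with normal velocity $-\partial_\nu p_E$, and the perimeter decreases at the rate
\begin{equation}\label{dissip}
D(E):=\int_E|\nabla p_E|^2.
\end{equation}
The associated implicit scheme of Jordan--Kinderlehrer--Otto (JKO) type, introduced in \cite{Otto}, replaces $E$ by a solution of
\begin{equation}\label{jko}
\inf\Big\{\Per(F)+\frac1{2\tau}W_2^2(\chi_F,\chi_E)\;:\;|F|=|E|\Big\},
\end{equation}
where $\tau>0$ is the time step and $W_2$ is the quadratic Wasserstein distance. The gradient flow structure controls the perimeter and the dissipation. The basic compactness question is therefore the following.

\begin{quote}
(Q) \emph{If $E_n\to E$ and $\Per(E_n)+D(E_n)$ is bounded, does the limit of the pressures $p_{E_n}$ satisfy the Gibbs--Thomson law on $\partial E$?}
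\end{quote}

In the two-phase (Mullins--Sekerka) problem, the mean curvature is the trace of a function which is bounded in $H^1$ of a \emph{fixed} domain, and the answer is known. Luckhaus and Sturzenhecker \cite{LS} passed to the limit under the assumption that the perimeters converge. Sch\"atzle \cite{Sch} then proved that the law holds almost everywhere on the limit interface without this assumption: several sheets may pile up there, but only where the mean curvature vanishes. His theorem is the basis of R\"oger's unconditional existence result \cite{Ro}. Related developments are due to R\"oger and Tonegawa \cite{RT}, Abels and R\"oger \cite{AR}, and Hensel and Stinson \cite{HS}.

In the one-phase problem, $\nabla p_{E_n}$ is controlled only in the varying set $E_n$. Chambolle and Laux \cite{CL} showed that the scheme \eqref{jko} converges to a varifold solution. To obtain an equation for the sets themselves they assume convergence of the energies, as do \cite{KL,KMW}. As far as we know, (Q) has remained undecided in dimension three, even when the limit $E$ is smooth.

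\smallskip

We answer (Q) in the negative. Let $E$ be a smooth set with a suitable toroidal cavity $U$ and let $k\ge1$. We construct smooth sets $E_n\to E$, with $\Per(E_n)+D(E_n)$ bounded, such that $p_{E_n}$ converges to a harmonic function $p$ with
\[
p=(2k+1)H_E\neq H_E\quad\mbox{at every point of }\partial U
\]
(Theorem \ref{main}). Sch\"atzle's theorem thus has no one-phase counterpart in $\R^3$, and minimality in \eqref{jko} does not restore it (Corollary \ref{corojko}). These are statements at a fixed time. We do not decide whether the limit of the scheme started from a fixed initial set satisfies the law at almost every time, see Remark \ref{limits}.

The sets $E_n$ are obtained by opening thin cracks in the fluid, each crossed by many small catenoidal necks. Double sheets of this kind are classical. They appear in the constant mean curvature surfaces of Lawson \cite{La} and Gro\ss e-Brauckmann \cite{GB}, and the matching of catenoids with a periodic Green function comes from doubling constructions such as \cite{BP,KY}. The size of our necks is the critical one for the Neumann sieve \cite{Mu}. Our main observation is that necks of this size transmit a force of order one between two fluid layers at different pressures, at a bounded cost in dissipation.

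\smallskip

Section \ref{sec-model} presents the mechanism and the geometry we use. In section \ref{sec-crack} we build one perforated crack and estimate its mean curvature. Section \ref{sec-GT} contains the counterexample and its consequence for the lower semicontinuity of $D$. Section \ref{sec-jko} transfers the result to minimizers of \eqref{jko}.

\section{Preliminary computations}\label{sec-model}

\subsection{Balance of forces across a crack}

The computation in this paragraph is formal and only serves as a guide. Let $\Gamma$ be a surface inside the fluid, with unit normal $n$, mean curvature $h$ and signed distance $s$. Remove a thin region $\{|s|\le w\}$ from the fluid. To first order, the new boundary has mean curvature $h+\Delta_\Gamma w$ on the side $s<0$ and $-h+\Delta_\Gamma w$ on the side $s>0$.

Now join the two sides by catenoids of waist $a$, placed on a grid of mesh $\eps$. A catenoid is the graph of $\pm a\arccosh(r/a)\simeq\pm a\log(2r/a)$, so each neck contributes a Dirac mass $2\pi a$ to $\Delta_\Gamma w$. Between the necks we must then have $\Delta_\Gamma w\simeq-f$ with $f=2\pi a/\eps^2$, and the pressures on the two sides are
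\begin{equation}\label{jump}
q_-=h-f,\qquad q_+=-h-f .
\end{equation}
A positive $f$ of order one requires $a\sim\eps^2$. Connecting the values $q_-$ and $q_+$ through one neck costs a Dirichlet energy of order $a$. There are about $\eps^{-2}$ necks, so the total cost is bounded.

\subsection{Tori of revolution}\label{subsec-tori}

Let $\mathcal C$ be the circle of radius $3$ centered at the origin in the plane $\{x_3=0\}$. For $\varrho\in[\frac12,\frac74]$, set
\[
U_\varrho:=\{\dist(\cdot,\mathcal C)\le\varrho\},\qquad \Gamma_\varrho:=\partial U_\varrho,\qquad U:=U_1 .
\]
The torus $\Gamma_\varrho$ consists of the points $((3+\varrho\cos v)\cos\phi,(3+\varrho\cos v)\sin\phi,\varrho\sin v)$. Its mean curvature with respect to the outer normal $n$ of $U_\varrho$ is
\begin{equation}\label{defh}
h=\frac1\varrho+\frac{\cos v}{3+\varrho\cos v}.
\end{equation}
We regard $h$ as a smooth function on the shell $\Sigma:=\{\frac12\le\dist(\cdot,\mathcal C)\le\frac74\}$. For $1\le\varrho\le\frac54$ we have $h\ge\frac45-\frac47>0$ on $\Gamma_\varrho$.

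Fix such a $\varrho$. The coordinates $X=(\phi,\int_0^v\varrho\,(3+\varrho\cos v')^{-1}\mathrm dv')$ are isothermal. They define a diffeomorphism $\psi:\R^2/\Lambda\to\Gamma_\varrho$, where
\[
\Lambda=2\pi\mathbb Z\times\frac{2\pi\varrho}{\sqrt{9-\varrho^2}}\,\mathbb Z,
\]
and the induced metric is $e^{2\sigma}|\mathrm dX|^2$ with $e^\sigma=3+\varrho\cos v$. For $|s|<\frac12$, we identify $(X,s)$ with the point $\psi(X)+s\,n(\psi(X))$. The Euclidean metric then reads $g(X,s)+\mathrm ds^2$, with $g(X,0)=e^{2\sigma}I$.

The mean curvature of a graph $\{s=u(X)\}$, with respect to the normal pointing towards increasing $s$, is the divergence of the normalized gradient of $s-u(X)$. It has the form
\begin{equation}\label{graph}
\mathcal M[u]=-A(X,u,\nabla u):D^2u+B(X,u,\nabla u),
\end{equation}
where $A$ and $B$ are smooth and
\begin{equation}\label{AB}
A(X,s,\xi)=\frac{g^{-1}}{(1+\xi\cdot g^{-1}\xi)^{1/2}}-\frac{g^{-1}\xi\otimes g^{-1}\xi}{(1+\xi\cdot g^{-1}\xi)^{3/2}},\qquad B(X,0,0)=h(X,0).
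\end{equation}
In particular, for fixed $X_0$, the equation $A(X_0,0,\nabla u):D^2u=0$ is the minimal surface equation of the flat metric $e^{2\sigma(X_0)}|\mathrm dX|^2+\mathrm ds^2$.

Finally, let $|\Lambda|$ be the area of a period cell and let $G$ be a $\Lambda$-periodic solution of
\[
\Delta G=2\pi\sum_{Y\in\Lambda}\delta_Y-\frac{2\pi}{|\Lambda|}.
\]
The function $G$ is even. We may therefore choose the additive constant so that, on the closed period rectangle centered at $0$,
\begin{equation}\label{green}
G(Y)=\log|Y|+R(Y),\quad R(0)=0,\quad\nabla R(0)=0,\quad\Delta R=-\frac{2\pi}{|\Lambda|},
\end{equation}
with $R$ smooth. Since $\varrho$ ranges over a compact interval, the local bounds on $\sigma$, $A$, $B$, $R$ and their derivatives are uniform in $\varrho$.

\section{Perforated cracks}\label{sec-crack}

Throughout this section, $\varrho\in[1,\frac54]$, $\Gamma:=\Gamma_\varrho$, and $q_-,q_+$ are smooth functions on $\Sigma$ which satisfy \eqref{jump} on $\Gamma$ for some function $f>0$. We take $\eps=1/N$ with $N$ a large integer. All constants, and the required size of $N$, depend only on upper bounds for $\|q_\pm\|_{C^4(\Sigma)}$ and $1/\min_\Gamma f$. In particular, they are independent of $\varrho$.

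\subsection{Construction}

Define on $\R^2/\Lambda$
\[
\alpha:=\frac{|\Lambda|}{2\pi}e^{2\sigma}f,\qquad\beta:=\alpha e^{-\sigma},\qquad a:=\eps^2\alpha,\qquad t(X):=\frac{e^{G(X/\eps)}}{\eps\,\beta(X)} .
\]
The function $t$ is continuous and vanishes exactly at the $\eps^{-2}$ points $X_j$ of $\eps\Lambda/\Lambda$. The crack is the compact set
\begin{equation}\label{defK}
K_\eps:=\big\{(X,s)\;:\;\cosh\big(s/a(X)\big)\le t(X)\big\}.
\end{equation}
Its boundary consists of the two graphs $s=\pm w(X)$ over $\{t\ge1\}$, where
\[
w:=a\arccosh t .
\]
Since $t\le C/\eps$, we have $|s|\le C\eps^2|\log\eps|$ on $K_\eps$.

Set $r:=\dist(X,\eps\Lambda)$ and $\ell:=r/\eps^2$. As $r\le C\eps$, we have
\begin{equation}\label{rl}
r\le C/\ell .
\end{equation}
We call \emph{cell of $X_j$} the closed rectangle on which $r=|X-X_j|$. We write $a_j,\alpha_j,\beta_j,\sigma_j,f_j,h_j$ for the values at $X_j$ (and $s=0$). By \eqref{green}, in the cell of $X_j$,
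\begin{equation}\label{tl}
t=\frac{\ell\,e^{R_j}}{\beta},\qquad\mbox{where } R_j(X):=R\Big(\frac{X-X_j}{\eps}\Big).
\end{equation}
Thus $t$ is comparable to $\ell$. We fix a constant $M\ge3$ such that
\begin{equation}\label{defM}
t\ge2,\quad \ell\ge2\max\beta\quad\mbox{and}\quad w\ge\eps^2\qquad\mbox{whenever }\ell\ge M .
\end{equation}

The surface $\partial K_\eps$ is smooth. Indeed, the $s$-derivative of $\cosh(s/a)-t$ vanishes only for $s=0$. At the corresponding points of $\partial K_\eps$ we have $t=1$, so $r$ is comparable to $\eps^2$, and $\nabla\log t=\nabla\log r+O(1)\neq0$.

We denote by $H$ the mean curvature of $\partial K_\eps$ with respect to the normal pointing \emph{into} $K_\eps$, which is the outer normal of the fluid.

\subsection{Mean curvature of the crack}

We treat the necks and the sheets separately.

\begin{lem}\label{neck}
On $\partial K_\eps\cap\{\ell\le3M\}$, the function $H$ is bounded by $C$ and is $C\eps^{-2}$-Lipschitz for the Euclidean distance. The area of this set is at most $C\eps^2$.
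\end{lem}

\begin{proof}
Near $X_j$, use the coordinates $(Z,S)=\eps^{-2}(X-X_j,s)$ and multiply all lengths by $\eps^{-2}$. On bounded sets, the metric differs by $O(\eps^2)$ in $C^2$ from the flat metric $e^{2\sigma_j}|\mathrm dZ|^2+\mathrm dS^2$. By \eqref{tl}, $\partial K_\eps$ becomes the zero set of
\[
\Phi_\eps(Z,S):=\beta(X_j+\eps^2Z)\cosh\frac{S}{\alpha(X_j+\eps^2Z)}-|Z|\,e^{R(\eps Z)} .
\]
The part of this set with $|Z|\le4M$ lies in a fixed compact region on which $|Z|$ is bounded away from $0$. There, since $R(0)=0$ and $\nabla R(0)=0$, the function $\Phi_\eps$ differs by $O(\eps^2)$ in $C^3$ from
\[
\Phi_0(Z,S):=\beta_j\cosh(S/\alpha_j)-|Z| .
\]
We have $|\nabla\Phi_0|\ge1$, and $\{\Phi_0=0\}=\{e^{\sigma_j}|Z|=\alpha_j\cosh(S/\alpha_j)\}$ is a catenoid for the flat metric. The rescaled surface is thus a normal graph over this catenoid with $C^3$ norm $O(\eps^2)$. Its mean curvature is therefore $O(\eps^2)$ in $C^1$, its area is bounded, and its intrinsic and extrinsic distances are comparable.

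Scaling back gives the bounds on $H$ for one neck, whose area is $O(\eps^4)$. There are $\eps^{-2}$ necks, at mutual distances at least $\eps/C$, and the lemma follows.
\end{proof}

On $\{\ell\ge M\}$, we write $\varphi=O_m(\gamma)$, where $\gamma$ is a positive function of $r$, when $|\nabla^i\varphi|\le C\gamma\,r^{-i}$ for $0\le i\le m$. Note that $O_m(\gamma)\,O_m(\gamma')=O_m(\gamma\gamma')$. We also set
\[
\omega:=\frac{\log\ell}{\ell}\ge\frac1\ell .
\]

\begin{lem}\label{sheet}
On $\{\ell\ge M\}$, the functions $e_\pm(X):=(H-q_\pm)(X,\pm w(X))$ satisfy
\[
e_\pm=O_1(\omega).
\]
Moreover $w\le Cr$ and $|\nabla w|\le C/\ell$.
\end{lem}

\begin{proof}
We work in the cell of $X_j$ and compare $w$ with the exact catenoid
\[
w_j:=a_j\arccosh t_j,\qquad t_j:=\ell/\beta_j=e^{\sigma_j}r/a_j .
\]
It satisfies
\begin{equation}\label{cat}
A(X_j,0,\pm\nabla w_j):D^2w_j=0,\qquad\nabla w_j=O_2(1/\ell),\qquad D^2w_j=O_1\big(1/(r\ell)\big).
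\end{equation}

By \eqref{green} and $r\le C\eps$, we have $R_j=O_3(r^2/\eps^2)$. We also have $\log(\beta_j/\beta)=O_3(r)$ and $r\le r^2/\eps^2\le C$. Hence
\[
\kappa:=\log(t/t_j)=R_j+\log(\beta_j/\beta)=O_3(r^2/\eps^2).
\]
Write $\arccosh(e^y)=y+\log2+b(y)$. Every derivative of $b$ is $O(e^{-2y})$ for $y\ge\log2$, so by \eqref{defM},
\[
b(\log t)-b(\log t_j)=\kappa\int_0^1b'(\log t_j+\lambda\kappa)\,\mathrm d\lambda=O_3\big(\ell^{-2}r^2/\eps^2\big).
\]
Now decompose
\[
w-w_j=(a-a_j)\arccosh t+a_j\kappa+a_j\big(b(\log t)-b(\log t_j)\big).
\]
Using $a-a_j=O_3(\eps^2r)$, $\arccosh t=O_3(\log\ell)$ and $\eps^2r=r^2/\ell$, we obtain
\begin{equation}\label{expansion}
w-w_j=a_jR_j+O_3(r^2\omega),\qquad a_jR_j=O_3(r^2),\qquad\Delta(a_jR_j)=-e^{2\sigma_j}f_j .
\end{equation}
The last identity comes from \eqref{green} and the definition of $\alpha$. Since $w=O_1(\eps^2\log\ell)$ and $\eps^2\log\ell\le r$, it follows from \eqref{rl}, \eqref{cat} and \eqref{expansion} that
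\begin{equation}\label{sizes}
w=O_1(r),\qquad\nabla w-\nabla w_j=O_1(r),\qquad\nabla w=O_1(1/\ell).
\end{equation}
This proves the last assertion of the lemma.

Let $A_\pm$ and $B_\pm$ be the values of $A$ and $B$ at $(X,\pm w,\pm\nabla w)$. Taylor's formula with integral remainder, together with \eqref{AB}, \eqref{rl} and \eqref{sizes}, gives
\[
A_\pm-A(X_j,0,\pm\nabla w_j)=O_1(r),\qquad A_\pm=e^{-2\sigma_j}I+O_1(1/\ell),\qquad B_\pm=h_j+O_1(1/\ell).
\]
The first relation and \eqref{cat} yield $A_\pm:D^2w_j=O_1(1/\ell)$. The second and \eqref{expansion} yield $A_\pm:D^2(w-w_j)=-f_j+O_1(\omega)$. Inserting these in \eqref{graph}, we find
\[
\mathcal M[\pm w]=h_j\pm f_j+O_1(\omega).
\]
With our orientation, $H=\mathcal M[-w]$ on the lower sheet and $H=-\mathcal M[w]$ on the upper one. By \eqref{jump}, this means that
\[
H(X,\pm w(X))=q_\pm(X_j,0)+O_1(\omega).
\]
We conclude by noting that $q_\pm(X,\pm w(X))-q_\pm(X_j,0)=O_1(r)$ and $r\le C\omega$.
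\end{proof}

\subsection{Extension of the mean curvature into the fluid}

The error $\omega$ is square integrable in $\ell$, and this is what the Dirichlet energy requires.

\begin{prop}\label{extension}
There are constants $C_0$, $C$ and a Lipschitz function $\pi_\eps$ on the closure of $\{|s|<\frac12\}\setminus K_\eps$ such that
\[
\pi_\eps=H\mbox{ on }\partial K_\eps,\qquad\pi_\eps=q_\pm\mbox{ for }\pm s\ge C_0\eps,\qquad|\pi_\eps|\le C,
\]
and
\begin{equation}\label{cost}
\int_{\{|s|<C_0\eps\}\setminus K_\eps}|\nabla\pi_\eps|^2\le C .
\end{equation}
Moreover, for every $\varphi\in C(\R^3)$, we have $\int_{\partial K_\eps}\varphi\,\mathrm d\HH^2-2\int_\Gamma\varphi\,\mathrm d\HH^2\to0$ as $\eps\to0$, uniformly in $\varrho$.
\end{prop}

\begin{proof}
We construct $\pi_\eps$ as a sum $\bar q+e'+e''$. Let $\theta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,+\infty)$, and set
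\[
\bar q:=\theta(s/\eps^2)\,q_++\big(1-\theta(s/\eps^2)\big)q_- .
\]
Let $e:=H-\bar q$ on $\partial K_\eps$. By \eqref{defM}, $e$ coincides with $e_\pm$ on the two sheets over $\{\ell\ge M\}$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,M]$ and to $0$ on $[2M,+\infty)$. We estimate three contributions.

\begin{itemize}
\item \emph{The transition through the necks.} We have $|\nabla\bar q|\le C$ for $|s|\ge\eps^2$ and $|\nabla\bar q|\le C\eps^{-2}$ everywhere. By \eqref{defM}, the set $\{|s|<\eps^2\}\setminus K_\eps$ is contained in $\{|s|<\eps^2,\ \ell<M\}$, whose volume is at most $C\eps^6$ per cell. The energy of $\bar q$ in the domain of \eqref{cost} is thus at most $C\eps+C\eps^{-2}\,\eps^{6}\,\eps^{-4}\le C$.

\item \emph{The error on the necks.} Consider the function equal to $\zeta(\ell)e$ on $\partial K_\eps$, and to $0$ outside the balls of radius $C_1\eps^2$ centered at the points $(X_j,0)$. If $C_1$ is large, Lemma \ref{neck} shows that it is well defined, bounded by $C$ and $C\eps^{-2}$-Lipschitz. Let $e'$ be an extension to $\R^3$ with the same bounds. Its energy is at most $C\eps^{-2}\,\eps^6\,\eps^{-4}\le C$.

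\item \emph{The error on the sheets.} Choose $C_2$ such that $w\le C_2r$ on $\{\ell\ge M\}$. Set $e'':=0$ where $\ell\le M$, and
\[
e''(X,s):=\big(1-\zeta(\ell)\big)\,e_\pm(X)\,\min\Big\{1,\Big(2-\frac{|s|}{C_2r}\Big)_+\Big\}\quad\mbox{where }\ell\ge M,\ \pm s\ge w(X).
\]
This function is Lipschitz, equals $(1-\zeta(\ell))e$ on $\partial K_\eps$, and vanishes for $|s|\ge2C_2r$. By Lemma \ref{sheet}, $|e''|\le C\omega$ and $|\nabla e''|\le C\omega/r$. Its energy over one cell is therefore at most
\[
C\int_{M\eps^2}^{C\eps}\frac{\omega^2}{r^2}\,r^2\,\mathrm dr\le C\eps^2\int_M^\infty\frac{(\log\ell)^2}{\ell^2}\,\mathrm d\ell\le C\eps^2,
\]
and the sum over the $\eps^{-2}$ cells is bounded.
\end{itemize}

Since $r\le C\eps$, the function $\pi_\eps:=\bar q+e'+e''$ has the required properties for a suitable $C_0$.

It remains to consider the areas. Over $\{\ell\ge M\}$, the area element of each sheet is $(1+O(w+|\nabla w|^2))\,e^{2\sigma}\mathrm dX$. We have $w\le C\eps^2|\log\eps|$ and, by Lemma \ref{sheet},
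\[
\int_{\{\ell\ge M\}}|\nabla w|^2\,\mathrm dX\le C\eps^{-2}\int_{M\eps^2}^{C\eps}\frac{\eps^4}{r^2}\,r\,\mathrm dr\le C\eps^2|\log\eps| .
\]
The parts of $\Gamma$ and of $\partial K_\eps$ where $\ell\le M$ have area $O(\eps^2)$. The last assertion follows.
\end{proof}

\section{Failure of the Gibbs--Thomson law in the limit}\label{sec-GT}

\subsection{Stacking cracks along a cavity}

We say that a smooth set $E$ \emph{has the cavity $U$} if $E\cap U=\emptyset$ and $\partial U$ is a connected component of $\partial E$. An example is $B(0,10)\setminus U$. For such a set, $H_E=-h<0$ on $\partial U$. Given an integer $k\ge1$, let $p^{(k)}_E$ be the solution of
\begin{equation}\label{wrong}
\Delta p=0\mbox{ in }E,\qquad p=(2k+1)H_E\mbox{ on }\partial U,\qquad p=H_E\mbox{ on }\partial E\setminus\partial U .
\end{equation}
Since $h$ is not constant on $\partial U$, we have $\nabla p_E^{(k)}\not\equiv\nabla p_E$.

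\begin{thm}\label{main}
Let $E$ be a smooth set with the cavity $U$ and let $k\ge1$. There exist smooth sets $E_n\subset E$ with the following properties.
\begin{enumerate}
\item[(i)] The sets $E_n$ and $E$ coincide outside neighbourhoods of $\partial U$ whose width tends to $0$, and
\[
\HH^2|_{\partial E_n}\overset{*}{\rightharpoonup}\HH^2|_{\partial E}+2k\,\HH^2|_{\partial U}.
\]
In particular, $\Per(E_n)$ is bounded.
\item[(ii)] For a constant $C_k$ which depends only on $k$, and not on $E$,
\begin{equation}\label{boundD}
\limsup_{n\to\infty}D(E_n)\le\int_E|\nabla p^{(k)}_E|^2+C_k .
\end{equation}
\item[(iii)] We have $\chi_{E_n}p_{E_n}\to p_E^{(k)}$ in $L^2(E)$ and locally uniformly in $E$, and $\chi_{E_n}\nabla p_{E_n}\rightharpoonup\nabla p_E^{(k)}$ weakly in $L^2(E)$.
\end{enumerate}
In particular, the limit pressure violates the Gibbs--Thomson law at every point of $\partial U$.
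\end{thm}

\begin{proof}
Let $\eps=1/n$ with $n$ large. For $i=1,\dots,k$, we apply the construction of section \ref{sec-crack} with
\[
\varrho_i:=1+i\sqrt\eps,\qquad q_-:=-(2i-1)h,\qquad q_+:=-(2i+1)h .
\]
Then \eqref{jump} holds with $f=2ih$, which is bounded away from $0$ on $\Gamma_{\varrho_i}$. All the constants of section \ref{sec-crack} therefore depend only on $k$. We obtain cracks $K^i$ and functions $\pi^i$. The crack $K^i$ is compactly contained in the layer
\[
L_i:=\big\{|\dist(\cdot,\mathcal C)-\varrho_i|<C_0\eps\big\}.
\]
For large $n$, the closures of these layers are disjoint and contained in $E$. Hence
\[
E_n:=E\setminus(K^1\cup\dots\cup K^k)
\]
is a smooth set, and (i) follows from Proposition \ref{extension}.

Let $Q\in C^\infty(\overline E)$ be any function which equals $-(2k+1)h$ near $\partial U$ and $H_E$ on $\partial E\setminus\partial U$. Define $Q_n$ on $\overline{E_n}$ by
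\[
Q_n:=\begin{cases}
-h&\mbox{between $\partial U$ and $L_1$},\\
\pi^i&\mbox{in $L_i$, for $1\le i\le k$},\\
-(2i+1)h&\mbox{between $L_i$ and $L_{i+1}$, for $1\le i<k$},\\
Q&\mbox{in the rest of $\overline{E_n}$}.
\end{cases}
\]
For large $n$ these definitions match, so $Q_n$ is Lipschitz. It is bounded independently of $n$, and it equals $H_{E_n}$ on $\partial E_n$. The regions in the first and third lines have vanishing volume. By the Dirichlet principle and \eqref{cost},
\[
\limsup_nD(E_n)\le\limsup_n\int_{E_n}|\nabla Q_n|^2\le\int_E|\nabla Q|^2+C_k .
\]
The sets $E_n$ do not depend on $Q$, and we may add any element of $C_c^\infty(E)$ to $Q$. Since $p_E^{(k)}-Q\in H^1_0(E)$, this gives \eqref{boundD}.

Now fix $Q$. The function $v_n:=p_{E_n}-Q_n$ belongs to $H_0^1(E_n)$. Extended by $0$, it is bounded in $H^1_0(E)$. Along a subsequence, it converges weakly in $H_0^1(E)$ and strongly in $L^2(E)$ to some $v$. Since $\chi_{E_n}Q_n\to Q$ in $L^2(E)$, we get $\chi_{E_n}p_{E_n}\to Q+v$ in $L^2(E)$.

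Every compact subset of $E$ is contained in $E_n$ for large $n$. Therefore $Q+v$ is harmonic in $E$, and the convergence is locally uniform together with all derivatives. As $v\in H^1_0(E)$, the function $Q+v$ solves \eqref{wrong}. It is thus equal to $p^{(k)}_E$, and the whole sequence converges. The weak convergence of the gradients follows from their local convergence and from \eqref{boundD}.
\end{proof}

\begin{rem}
There is no conflict with \cite{Sch}. The pressure changes by an amount of order one across cracks of vanishing thickness, so it has no extension bounded in $H^1(E)$. The limit varifold has multiplicity $2k+1$ on a part of $\partial E$ with nonzero mean curvature, which is exactly what the two-phase bound excludes. Taking products with a flat torus gives the same phenomenon in $\R^3\times\mathbb T^{d-3}$ for every $d>3$.
\end{rem}

\subsection{The dissipation is not lower semicontinuous}

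The variational approach to limits of gradient flows \cite{AGS,SS} relies on the lower semicontinuity of the dissipation along sequences of bounded energy. For the one-phase problem, this property can fail even when the limit is smooth, and by an arbitrarily large factor.

\begin{coro}\label{lsc}
There is a constant $C$ with the following property. For every $L>0$, there are smooth sets $E$ and $E_n$ such that $|E_n\triangle E|\to0$, $\sup_n\Per(E_n)\le C$, and
\[
\limsup_nD(E_n)\le C,\qquad D(E)\ge L .
\]
\end{coro}

\begin{proof}
For $\delta\in(0,1)$, let $B_\delta$ be the closed ball of radius $\frac8{15}$ centered at $(4+\delta+\frac8{15},0,0)$, and set $E:=B(0,10)\setminus(U\cup B_\delta)$. Then $H_E=-\frac{15}4$ on $\partial B_\delta$.

Let $x\in\partial U$ have angle $v$ as in paragraph \ref{subsec-tori}, and let $y\in\partial B_\delta$. Then $|x-y|\ge y_1-x_1\ge1-\cos v$, so by \eqref{defh},
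\[
0\le\frac{15}4-3h(x)=\frac{9(1-\cos v)}{4(3+\cos v)}\le\frac98|x-y| .
\]
The boundary datum in \eqref{wrong} with $k=1$ is therefore Lipschitz on $\partial E$, uniformly in $\delta$. Comparing with a Lipschitz extension, we see that $\int_E|\nabla p_E^{(1)}|^2$ is bounded independently of $\delta$. Theorem \ref{main} then provides the sets $E_n$, once finitely many terms are discarded.

On the other hand, $h\le\frac54$ on $\partial U$, so the values of $p_E$ on $\partial U$ and on $\partial B_\delta$ differ by at least $\frac52$. Fix a small $r_0>0$. For $x'=(x_2,x_3)$ with $|x'|\le r_0$, the line $\R\times\{x'\}$ contains a segment of length at most $\delta+C|x'|^2$ which joins these two surfaces within $E$. The Cauchy--Schwarz inequality on each segment gives
\[
D(E)\ge\frac{25}4\int_{\{|x'|\le r_0\}}\frac{\mathrm dx'}{\delta+C|x'|^2},
\]
and the right-hand side tends to $+\infty$ as $\delta\to0$.
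\end{proof}

\section{Instability of JKO steps}\label{sec-jko}

The sets produced by the scheme \eqref{jko} are minimizers, and one might hope that this rules out the behaviour found above. We now show that it does not. Problem \eqref{jko} has solutions by the direct method. If $F$ is one of them and $T$ is the optimal transport map from $\chi_F$ to $\chi_E$, the discrete velocity is
\begin{equation}\label{velocity}
u:=\chi_F\,\frac{\mathrm{id}-T}{\tau},\qquad\mbox{so that}\quad W_2(\chi_F,\chi_E)=\tau\|u\|_{L^2}.
\end{equation}
We shall use the following standard inequality: for every bounded Lipschitz function $\varphi$,
\begin{equation}\label{loeper}
\Big|\int\varphi\,(\chi_F-\chi_E)\Big|\le\|\nabla\varphi\|_{L^2(\R^3)}\,W_2(\chi_F,\chi_E).
\end{equation}
It holds because the bound $\rho\le1$ is preserved along Wasserstein geodesics, see McCann \cite{McC} and Loeper \cite{Lo}.

We first check that one short step from a smooth set produces the Hele-Shaw velocity. As in the sufficient optimality condition of Carlier and Poon \cite[Lemma 2.1]{CP}, we bound the perimeter from below by means of a calibrating vector field.

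\begin{prop}\label{consistent}
Let $E$ be a smooth set, let $F_\tau$ be any solution of \eqref{jko}, and let $u_\tau$ be its velocity. Then $\Per(F_\tau)\le\Per(E)$. As $\tau\to0$, we have $|F_\tau\triangle E|\to0$ and $u_\tau\to-\chi_E\nabla p_E$ strongly in $L^2(\R^3)$.
\end{prop}

\begin{proof}
In this proof, constants may depend on $E$. Write $F=F_\tau$, $u=u_\tau$ and $W=W_2(\chi_F,\chi_E)$. Comparison with $E$ gives $\Per(F)+W^2/(2\tau)\le\Per(E)$. Hence $\chi_F\to\chi_E$ weakly, and since $|F|=|E|$, it follows that $|F\triangle E|\to0$. Let $\tilde p\in C_c^\infty(\R^3)$ be an extension of $p_E$, and let $d$ be the signed distance to $\partial E$, negative in $E$.

We begin with an upper bound. There is a smooth compactly supported field $\xi$ which equals $-\nabla p_E$ on $\overline E$ and is divergence free near $\overline E$. Indeed, in an outer collar one can take $\xi=-\nabla\tilde p+\mu\nabla d$, where $\mu$ vanishes on $\partial E$ and solves the linear equation $\nabla d\cdot\nabla\mu+\mu\Delta d=\Delta\tilde p$ along the normal lines. For small $\tau$, the flow of $\xi$ at time $\tau$ is volume preserving on $E$. It maps $E$ to a set $E'$ with
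\[
W_2^2(\chi_{E'},\chi_E)\le\tau^2D(E)+o(\tau^2),\qquad\Per(E')=\Per(E)-\tau D(E)+o(\tau).
\]
Using $E'$ as a competitor, we get
\begin{equation}\label{upper}
\frac\tau2\|u\|_{L^2}^2+\Per(F)-\Per(E)\le-\frac\tau2D(E)+o(\tau).
\end{equation}

For the lower bound, let $\eta$ be a smooth even function, supported in a small neighbourhood of $0$, with $\eta(0)=1$ and $0\le\eta<1$ elsewhere. The field $z:=\eta(d)\nabla d$ is smooth, and on $\partial E$ it satisfies $z=\nu$ and $\dive z=H_E$. Therefore $\int_E\dive z=\Per(E)$ and $|\dive z-\tilde p|\le C\min(|d|,1)$.

Fix a small $\gamma>0$ and set $m:=|(F\triangle E)\cap\{|d|>\gamma\}|$. The open set $\{|d|>\gamma\}$ has finitely many components, each with a smooth compact boundary. The relative isoperimetric inequality in these components gives, for small $\tau$,
\[
\Per(F)-\int_F\dive z\ge c_\gamma\Per(F;\{|d|>\gamma\})\ge c'_\gamma\,m^{2/3}.
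\]
Next, let $d_\gamma$ be the truncation of $d$ at the levels $\pm\gamma$. By \eqref{loeper},
\[
\Big|\int(\dive z-\tilde p)(\chi_F-\chi_E)\Big|\le C\int d_\gamma\,(\chi_F-\chi_E)+Cm\le C\sqrt\gamma\,W+Cm,
\]
with $C$ independent of $\gamma$. Since $m\to0$, we have $Cm\le c'_\gamma m^{2/3}$ for small $\tau$. Finally, by Taylor's formula,
\[
\int\tilde p\,(\chi_F-\chi_E)=\int_F(\tilde p-\tilde p\circ T)\ge\tau\int\nabla\tilde p\cdot u-CW^2 .
\]
Together, these three estimates give, for small $\tau$,
\begin{equation}\label{lower}
\Per(F)-\Per(E)\ge\tau\int\nabla\tilde p\cdot u-C\sqrt\gamma\,W-CW^2 .
\end{equation}

We combine \eqref{upper} and \eqref{lower} and divide by $\tau$. Since $W=\tau\|u\|_{L^2}$ and $\int_F|\nabla\tilde p|^2\to D(E)$, we obtain
\[
\frac12\|u+\chi_F\nabla\tilde p\|_{L^2}^2\le C\sqrt\gamma\,\|u\|_{L^2}+C\tau\|u\|^2_{L^2}+o(1).
\]
Used with one fixed value of $\gamma$, this shows that $u$ is bounded in $L^2$ as $\tau\to0$. Letting $\tau\to0$ and then $\gamma\to0$ gives $u+\chi_F\nabla\tilde p\to0$ in $L^2$. Since $\chi_F\nabla\tilde p\to\chi_E\nabla p_E$ in $L^2$, the proof is complete.
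\end{proof}

\begin{coro}\label{corojko}
Let $E$, $k$ and $E_n$ be as in Theorem \ref{main}. There are time steps $\tau_n\to0$ and solutions $F_n$ of \eqref{jko}, with datum $E_n$ and step $\tau_n$, such that
\[
\sup_n\Big\{\Per(E_n)+\Per(F_n)+\frac{W_2(\chi_{F_n},\chi_{E_n})}{\tau_n}\Big\}<+\infty,\qquad|F_n\triangle E|\to0,
\]
and whose velocities converge weakly in $L^2(\R^3)$ to $-\chi_E\nabla p_E^{(k)}$. This limit differs from the Hele-Shaw velocity $-\chi_E\nabla p_E$.
\end{coro}

\begin{proof}
By Proposition \ref{consistent}, we can choose $\tau_n\le1/n$ so that $F_n$ and its velocity $u_n$ satisfy $|F_n\triangle E_n|+\|u_n+\chi_{E_n}\nabla p_{E_n}\|_{L^2}\le1/n$. The result then follows from \eqref{velocity} and Theorem \ref{main}.
\end{proof}

\begin{rem}\label{limits}
In Corollary \ref{corojko}, the datum depends on the time step and only one step is performed. We expect, but do not prove, that the thin fluid layers of $E_n$ drain quickly through the necks under the flow. Our results therefore leave open whether, in $\R^3$, the limit of the scheme from a fixed initial set satisfies the Gibbs--Thomson law for almost every time. They do show that this cannot be proved by arguing at each fixed time from the bounds on perimeter and dissipation, as is done for the two-phase problem, even if the minimality of each step is used as well.
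\end{rem}

\end{document}
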